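\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathfrak S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Tr}{Tr}

\title{The full range of orthonormal Strichartz estimates\\ for fractional Schr\"odinger and wave propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\mu>0$ we determine all exponents $(q,r,\alpha)$ for which
\[
\Big\|\sum_j\lambda_j\big|e^{it|\nabla|^\mu}|\nabla|^{-s}f_j\big|^2\Big\|_{L^{q/2}_tL^{r/2}_x(\R\times\R^d)}\lesssim\|\lambda\|_{\ell^\alpha}
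\]
holds for all orthonormal systems $(f_j)$ in $L^2(\R^d)$. The complete answer was known only for $\mu=2$. For fractional Schr\"odinger propagators we obtain the critical exponent $\alpha=q/2$ on the part of the sharp admissible line where it was open. For the wave propagator we find the optimal range of $\alpha$ in all dimensions $d\ge2$. This confirms the threshold conjectured by Bez, Kinoshita and Shiraki, and decides where it is attained.
\end{abstract}

\section{Introduction.}
Let $d\ge1$ and $\mu>0$, with $d\ge2$ if $\mu=1$. The classical Strichartz estimate for the propagator $e^{it|\nabla|^\mu}$ is
\begin{equation}\label{single}
\big\|e^{it|\nabla|^\mu}|\nabla|^{-s}f\big\|_{L^q_tL^r_x}\lesssim\|f\|_{L^2},\qquad s=\frac d2-\frac dr-\frac\mu q .
\end{equation}
Put $\sigma=d/2$ if $\mu\ne1$ and $\sigma=(d-1)/2$ if $\mu=1$. It is well known that \eqref{single} requires $2\le q,r\le\infty$ and $1/q\le\sigma(1/2-1/r)$. We call such pairs \emph{admissible}. (See \cite{KT,GLNY}.)

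Motivated by systems of many fermions, Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS} introduced the stronger inequality
\begin{equation}\label{ortho}
\Big\|\sum_j\lambda_j\big|e^{it|\nabla|^\mu}|\nabla|^{-s}f_j\big|^2\Big\|_{L^{q/2}_tL^{r/2}_x}\lesssim\|\lambda\|_{\ell^\alpha}.
\end{equation}
As in \cite{Gong}, $\mathcal O_\mu(q,r,\alpha)$ is the assertion that \eqref{ortho} holds for all orthonormal systems $(f_j)\subset L^2$ and all sequences $\lambda$. The case $\alpha=1$ is equivalent to \eqref{single}, and the problem is to make $\alpha$ as large as possible. Define
\[
\frac d{\alpha_0}=\frac2q+\frac{2d}r,\qquad \alpha^*=\min\Big\{\alpha_0,\frac q2\Big\}.
\]
In the $(1/r,1/q)$-plane let
\[
O=(0,0),\qquad B=\Big(\frac12,0\Big),\qquad C=\Big(0,\frac{\min\{1,\sigma\}}2\Big),
\]
and let $D=(\frac{\sigma-1}{2\sigma},\frac12)$ if $\sigma>1$ and $D=C$ otherwise. Let $A$ be the point of $[B,D]$ where $\alpha_0=q/2$, that is,
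\[
A=\Big(\frac{d-1}{2(d+1)},\frac d{2(d+1)}\Big)\ \text{ if }\mu\ne1,\qquad
A=\Big(\frac{(d-1)^2}{2(d^2+1)},\frac{d(d-1)}{2(d^2+1)}\Big)\ \text{ if }\mu=1 .
\]
We write $X_1\cdots X_n$ for a convex hull and $(X_1\cdots X_n)^o$ for its interior, and use the usual brackets for segments. The admissible region is $OBDC$. We have $\alpha^*=\alpha_0$ on $OAB$ and $\alpha^*=q/2$ on $OCDA$. The condition $\alpha\le\alpha^*$ is necessary \cite{FLLS,FS2,BHLNS,BLN}.

Gong \cite{Gong} proved $\mathcal O_\mu(4,r,2)$ for $d\ge2$, $\mu\ne1$ and $4d/(d-1)<r<\infty$. This is a critical estimate on one segment of $(OCDA)^o$. Including later work, the main positive results are the following.

\begin{thm}[Known results]\label{known}\leavevmode
\begin{itemize}
\item[(I).] For $\mu=2$ the range of $\alpha$ is known at every admissible pair. The last cases were settled in \cite{HT,FLL,Gong2,GHT}.
\item[(II).] Let $\mu\ne1,2$ and $2<q,r<\infty$. Then $\mathcal O_\mu(q,r,\alpha^*)$ holds in $(OCDA)^o$ \cite{Gong2}. If $d/r+\mu/q<d$, it also holds on $(OAB)^o\cup(A,B)$, and $\mathcal O_\mu(q,r,\alpha)$ holds on $(A,D)$ for $\alpha<q/2$ \cite{BLN,FLL}.
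\item[(III).] Let $\mu=1$, let $2<q,r<\infty$ be admissible, and put $\frac{d-1}{\alpha_1}=\frac2q+\frac{2(d-1)}r$. Then $\mathcal O_1(q,r,\alpha)$ holds if $\alpha\le\alpha_1$ and $\alpha<q/2$ \cite{BLN,FLL}.
\end{itemize}
\end{thm}

Two substantial problems remain. The first is the critical estimate on $(A,D)$ for $\mu\neq2$, which is explicitly left open in \cite{Gong2}. The second is the gap between $\alpha_1$ and $\alpha_0$ for the wave propagator, where the conjecture of Bez--Kinoshita--Shiraki \cite[Conjecture 1.2]{BKSnote} predicts that $\alpha^*$ is the correct threshold. We solve both, and obtain a complete classification. Define
\[
\mathcal E=\begin{cases}(O,A]\cup(O,B)\cup(O,C),&\mu\ne1,\\ \big(OAB\setminus\{O,B\}\big)\cup(O,C),&\mu=1.\end{cases}
\]

\begin{thm}\label{main}
Let $d\ge1$ and $\mu>0$, with $d\ge2$ if $\mu=1$. Let $P=(1/r,1/q)\in OBDC$ and $\alpha\ge1$.
\begin{itemize}
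\item[(i)] If $P=O$, or if $d\ge2$ and $P=C$, then $\mathcal O_\mu(q,r,\alpha)$ fails.
\item[(ii)] If $P\in\mathcal E$, then $\mathcal O_\mu(q,r,\alpha)$ holds if and only if $\alpha<\alpha^*$.
\item[(iii)] At every other point, $\mathcal O_\mu(q,r,\alpha)$ holds if and only if $\alpha\le\alpha^*$.
\end{itemize}
\end{thm}

\begin{rem}
In particular, $\mathcal O_\mu(q,r,q/2)$ holds on $(OCDA)^o\cup(A,D)$ for all $d\ge2$ and all $\mu>0$. For the wave propagator with $q=r=2(d+1)/(d-1)$, the exponent $(d+1)/d$ of \cite{FS} improves to the optimal range $\alpha<d/(d-1)$. For $\mu=2$ the theorem is not new. We do not study Lorentz space substitutes on $\mathcal E$, which for $\mu=2$ are found in \cite{HT,GHT}.
\end{rem}

\begin{rem}
In the interior of the admissible region one can sum over dyadic frequencies by perturbing $r$ in both directions. This is impossible on $(A,D)$. Our substitute is Lemma \ref{select}, which says that a space-time set with time slices of a given size can be divided among the frequencies with only logarithmic overlap. We combine it with the time and level set decompositions of Keel--Tao \cite{KT}, arranged so that the pieces form orthogonal direct sums.

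For $\mu=1$ the improvement from $\alpha_1$ to $\alpha_0$ comes from the $L^p$-improving property of spherical means. Concentration of the wave kernel near the cone was used in Hilbert--Schmidt bounds for a maximal-in-time problem in \cite{KKS}. When $d=2$ we also need Schatten exponents below $2$, and there we use a theorem of Kolasa--Wolff \cite{KW}.
\end{rem}

Section 2 reduces sufficiency to two propositions on the sharp line. They are proved in Section 3, apart from one estimate for $(d,\mu)=(2,1)$ which is proved in Section 4. Section 5 contains the counterexamples. We identify a function with the corresponding multiplication operator. We write $\Sc^\beta$ for the Schatten class \cite{Simon}, with $\Sc^\infty$ the bounded operators, and $E_t=\{x;(t,x)\in E\}$. The letter $c$ denotes small positive constants.

\section{Reduction to the sharp admissible line.}
We use the exponents
\[
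p=(q/2)',\qquad a=(r/2)',\qquad \beta=\alpha',\qquad b_0=\alpha_0',\qquad \delta=2/q=1-1/p .
\]
Thus $2s=d/a-\mu\delta$ and $d/b_0=d/a-\delta$. On $(B,D)$ we have $\delta=\sigma/a$ and $0<\delta<\min\{1,\sigma\}$. There $b_0=2a$ if $\mu\neq1$, and $b_0=2da/(d+1)$ if $\mu=1$. Moreover $b_0>p$ on $(A,B)$ and $b_0<p$ on $(A,D)$.

Fix a real, non-zero $\psi\in C_c^\infty((1/2,2))$, on which constants may depend. For $N\in2^\Z$ put
\[
U_N(t)=e^{it|\nabla|^\mu}\psi(|\nabla|/N),\qquad \Phi_N(V)=\int_\R U_N(t)^*V(t)U_N(t)\,dt ,
\]
and write $U_Nf(t,x)=U_N(t)f(x)$. For $W\ge0$, the operator $\Phi_N(W^2)$ has the same non-zero eigenvalues as $WU_NU_N^*W$ on $L^2(\R^{1+d})$.

\begin{prop}\label{sharp}
The inequality
\begin{equation}\label{sum}
\Big(\sum_N\|N^{-2s}\Phi_N(V)\|_{\Sc^\beta}^\beta\Big)^{1/\beta}\lesssim\|V\|_{L^p_tL^a_x}
\end{equation}
holds in each of the following cases:
\begin{itemize}
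\item[(a)] $P\in(A,B)$, $\mu\ne1$ and $\beta=b_0$;
\item[(b)] $P\in(A,B)$, $\mu=1$ and $\beta>b_0$;
\item[(c)] $d\geq2$, $P\in(A,D)$ and $\beta=p$;
\item[(d)] $d\ge2$, $P=A$ and $\beta>p$.
\end{itemize}
\end{prop}

\begin{prop}\label{oned}
If $d=1$, then $\mathcal O_\mu(4,\infty,\alpha)$ holds for $\alpha<2$.
\end{prop}

For $\mu=2$, Proposition \ref{oned} is due to \cite{GHT}. We first show that the two propositions give all the positive statements in Theorem \ref{main}.

\begin{lem}\label{local}
Let $P$ lie in $(OBDC)^o\cup(O,B)\cup(O,C)$. Then
\begin{equation}\label{loc}
\|\Phi_1(V)\|_{\Sc^\beta}\lesssim\|V\|_{L^p_tL^a_x}
\end{equation}
for $\alpha<\alpha^*$. It also holds for $\alpha=\alpha^*$ if $P\in(OCDA)^o$, or if $\mu\ne1$ and $P\in(OAB)^o$.
\end{lem}

\begin{proof}
We have $\|\Phi_1(V)\|_{\Sc^1}\lesssim\|V\|_{L^1_{t,x}}$, which is \eqref{loc} at $O$ with $\alpha=\infty$. At $B$, \eqref{loc} is trivial with $\alpha=1$. Propositions \ref{sharp} and \ref{oned} give \eqref{loc} on $(B,D)$ and at $A$. The function $1/\alpha^*$ is homogeneous of degree one in $P$. Hence complex interpolation along rays from $O$ proves the lemma, except at points of $OCD$ when $d\ge2$.

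Such a point lies to the left of a point of $(OAD)^o$ with the same $q$. We have $\Phi_1(V)=\Phi_1(\varphi*_xV)$ for any Schwartz function with $\widehat\varphi=1$ on $|\xi|\le4$. So by Young's inequality \eqref{loc} persists when $r$ increases.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
At $B$ and on $(C,D]$ we have $\alpha^*=1$, and \eqref{single} follows from \cite{KT} and Littlewood--Paley theory. The point $A$ for $d=1$ is Proposition \ref{oned}.

For the other points we may assume that $\lambda$ is non-negative and finitely supported. Take $\chi\in C_c^\infty((1/2,2))$ with $\sum_N\chi(\cdot/N)=1$ on $(0,\infty)$, and let $\psi(u)=u^{-s}\chi(u)$. Then $e^{it|\nabla|^\mu}|\nabla|^{-s}=\sum_NN^{-s}U_N(t)$. By lower semicontinuity of the norms we may restrict this sum to finitely many $N$. Let $\rho$ be the resulting density in \eqref{ortho}, and let $\rho_N=\sum_j\lambda_j|U_Nf_j|^2$.

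Let $\gamma=\sum_j\lambda_j\langle\cdot,f_j\rangle f_j$, and let $\gamma_N$ be its compression to the frequencies $N/2<|\xi|<2N$. These annuli form two disjoint families, so
\begin{equation}\label{pinch}
\sum_N\|\gamma_N\|_{\Sc^\alpha}^\alpha\le2\|\lambda\|_{\ell^\alpha}^\alpha,\qquad\text{and also}\qquad \int V\rho_N=\Tr\big(\gamma_N\Phi_N(V)\big).
\end{equation}

Let $P\in(B,D)$. Since $r<\infty$, the $\ell^2$-valued Littlewood--Paley inequality gives
\[
\|\rho(t)\|_{L^{r/2}}\lesssim\Big\|\sum_NN^{-2s}\rho_N(t)\Big\|_{L^{r/2}} .
\]
Now \eqref{ortho} follows by duality from \eqref{sum} and \eqref{pinch}.

Let $P$ and $\alpha$ be as in Lemma \ref{local}. We write $P$ as the midpoint of nearby points $P_0,P_1$ with regularities $s_0\ne s_1$, at both of which \eqref{loc} holds with this same $\alpha$. If $\alpha<\alpha^*$, we move horizontally, or vertically if $P\in(O,C)$. If $\alpha=\alpha^*$, we move along the level line of $\alpha^*$. This line is horizontal in $(OCDA)^o$. In $(OAB)^o$ it is given by $1/q+d/r=\text{const}$, and $s$ varies along it because $\mu\ne1$.

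Put $F_i=\sup_NN^{-2s_i}\rho_N$. As in Hedberg's argument \cite{Hedberg} (compare \cite[Section 2.4]{GHT}),
\[
\rho^{1/2}\le\sum_NN^{-s}\rho_N^{1/2}\le\sum_N\min\big\{N^{s_0-s}F_0^{1/2},N^{s_1-s}F_1^{1/2}\big\}\lesssim(F_0F_1)^{1/4}.
\]
Since $\alpha\le\min\{q_i,r_i\}/2$, the triangle inequality applied to $F_i^\alpha$, the rescaled form of \eqref{loc}, and \eqref{pinch} give
\[
\|F_i\|^\alpha_{L^{q_i/2}_tL^{r_i/2}_x}\le\sum_N\|N^{-2s_i}\rho_N\|^\alpha_{L^{q_i/2}_tL^{r_i/2}_x}\lesssim\sum_N\|\gamma_N\|^\alpha_{\Sc^\alpha}\lesssim\|\lambda\|_{\ell^\alpha}^\alpha .
\]
H\"older's inequality completes the proof.
\end{proof}

\section{Proofs of Propositions \ref{sharp} and \ref{oned}.}
\subsection{Oscillatory integral estimates.}
Let $K_N(t,x)=N^dK_1(N^\mu t,Nx)$ be the convolution kernel of $U_N(t)U_N(0)^*$. We write $K_N(t)$ for this operator. Stationary phase gives the following standard bounds, for every $m$. If $\mu\ne1$, then
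\begin{equation}\label{ker}
|K_1(t,x)|\lesssim\langle t\rangle^{-d/2},\qquad |K_1(t,x)|\lesssim(1+|t|+|x|)^{-m}\ \text{ unless }|x|\sim|t| .
\end{equation}
If $\mu=1$, then
\begin{equation}\label{kerw}
|K_1(t,x)|\lesssim\langle t\rangle^{-\sigma}\langle|x|-|t|\rangle^{-m}.
\end{equation}
When $\mu\ne1$, only $O(1)$ dyadic $N$ satisfy $N|x|\sim N^\mu|t|$. Hence
\begin{equation}\label{kersum}
\sum_N(N^\mu|t|)^{d/2}|K_1(N^\mu t,Nx)|\lesssim1\qquad(\mu\ne1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{oned}]
Here $2s=1-\mu/2$. By \eqref{kersum}, the kernel of $e^{it|\nabla|^\mu}|\nabla|^{-2s}$, smoothly truncated in frequency, is $O(|t|^{-1/2})$ uniformly in the truncation. By duality it suffices to bound in $\Sc^\beta$, $\beta>2$, an operator with kernel $O(W(t,x)|t-t'|^{-1/2}W(t',y))$. Here $v(t)=\|W(t)\|_{L^2}^2$ satisfies $\int v^2=1$.

As in \cite{CK}, bisect $\R$ repeatedly, so that at generation $n$ there are $2^n$ intervals with $\int_Iv^2=2^{-n}$. The operator is the sum of its blocks $I\times J$ over ordered pairs of siblings. By Hilbert's inequality, a block of generation $n$ has squared $\Sc^2$ norm
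\[
\lesssim\int_I\int_J\frac{v(t)v(t')}{|t-t'|}\,dt'\,dt\lesssim2^{-n}.
\]
The $2^n$ blocks of generation $n$ form a direct sum, of $\Sc^\beta$ norm $O(2^{n/\beta-n/2})$. This is summable in $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(a)]
We adapt the analytic family of \cite{FS}. Since $b_0>p$, we have $0<\delta<1-1/(2a)$. So we can choose $0<\nu_0<1$ and $0<\nu_1<1/2$ such that $\nu(z)=(1-z)\nu_0+z\nu_1$ satisfies $\nu(1/a)=\delta$. Consider the direct sum over $N$ of the operators with kernels
\[
|t-t'|^{\sigma z-\nu(z)}N^{(\mu\sigma-d)z}\,W(t,x)K_N(t-t',x-y)W'(t',y).
\]
Put $1/p_i=1-\nu_i$. For $\operatorname{Re}z=0$, the Hardy--Littlewood--Sobolev inequality in time bounds the operator norm by a multiple of $\|W\|_{L^{2p_0}_tL^\infty_x}\|W'\|_{L^{2p_0}_tL^\infty_x}$. For $\operatorname{Re}z=1$, \eqref{kersum} and the same inequality bound the $\Sc^2$ norm by a multiple of $\|W\|_{L^{2p_1}_tL^2_x}\|W'\|_{L^{2p_1}_tL^2_x}$. At $z=1/a$ the prefactor is $N^{-2s}$, so analytic interpolation gives \eqref{sum} with $\beta=2a$.
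\end{proof}

For (b) and (c) we localise in time. Let $I,J$ be intervals of length $T$ with $T\le|t-t'|\le4T$ on $I\times J$, and put
\[
S_N^{I,J}(W,W')=1_IWU_NU_N^*W'1_J,\qquad [W]_I=\Big(\frac1T\int_I\|W(t)\|_{L^{2a}}^{2\kappa}dt\Big)^{1/(2\kappa)}.
\]
For $1\le a,b,\kappa\le\infty$, let $\mathbf B(a,b,\kappa)$ be the assertion that, with $\delta=\sigma/a$ and $2s=d/a-\mu\delta$,
\[
N^{-2s}\|S_N^{I,J}(W,W')\|_{\Sc^b}\lesssim T^{1-\delta}[W]_I[W']_J
\]
for all such $I,J$ and all $N$. By scaling it suffices to check $N=1$. By complex interpolation, the valid triples $(1/a,1/b,1/\kappa)$ form a convex set.

\begin{lem}\label{block}
If $P\in(A,D)$, then $\mathbf B(a,b,\kappa)$ holds for some $b,\kappa$ with $a\le b<p$ and $\kappa\le b$. If $\mu=1$ and $P\in(A,B)$, then $\mathbf B(a,b_0,\kappa)$ holds for some $\kappa<p$.
\end{lem}

\begin{proof}[Proof for $(d,\mu)\neq(2,1)$]
The $L^2$ bound for $U_1(t)$ gives $\mathbf B(\infty,\infty,1)$, and $|K_1|\lesssim|t|^{-\sigma}$ gives $\mathbf B(1,2,1)$. Hence $\mathbf B(a,2a,1)$ holds, which settles the case $\mu\ne1$.

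Let $\mu=1$, and let $\varsigma_t$ be the normalised measure on the sphere of radius $|t|$. By \eqref{kerw} we have $|K_1(t,\cdot)|^2\lesssim\varsigma_t*\langle\cdot\rangle^{-d-1}$. The theorem of Littman \cite{Littman} and Strichartz \cite{Strichartz} states that
\[
\|\varsigma_t*g\|_{L^{d+1}}\lesssim|t|^{-d(d-1)/(d+1)}\|g\|_{L^{(d+1)/d}}.
\]
Computing the Hilbert--Schmidt norm, we obtain $\mathbf B((d+1)/d,2,1)$. By interpolation,
\begin{equation}\label{waveblock}
\mathbf B\big(a,\max\{2,\,2da/(d+1)\},1\big)\quad\text{holds for all }a\ge1,\ d\ge2 .
\end{equation}
At $A$ we have $p=b_0=(d^2+1)/(d+1)$, which exceeds $2$ if $d\ge3$. So in that case $\max\{2,b_0\}<p$ on $(A,D)$, and $b_0>2$ on $(A,B)$. The case $d=2$ is treated in Section 4.
\end{proof}

\subsection{The summation method.}
Given $\Lambda>0$, define the time scale $\tau_N$ by $N^{-d}(N^\mu\tau_N)^\sigma=\Lambda$. On $(B,D)$ this means that
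\begin{equation}\label{tau}
N^{2s}\Lambda^{1/a}=\tau_N^\delta .
\end{equation}
For $F\subset\R^{1+d}$ put
\[
\mm_N(F)=\sup_{|I|=\tau_N}\ \sup_{\|f\|_{L^2}=1}\ \frac1{\tau_N}\int_I\int_{F_t}|U_Nf|^2dx\,dt ,
\]
where $I$ runs over intervals. This quantity is subadditive in $F$ and is $O(1)$. The following lemma is the key to summing over frequencies.

\begin{lem}\label{select}
Let $E\subset\R^{1+d}$ be bounded and measurable with $|E_t|\le\Lambda$ for all $t$. Let $\mathcal N\subset2^\Z$ be finite and let $k\ge1$. Then there are sets $G_N\subset E$, $N\in\mathcal N$, such that
\[
\sum_{N\in\mathcal N}1_{G_N}\lesssim k,\qquad \mm_N(E\setminus G_N)\lesssim2^{-k}.
\]
The constants depend only on $d,\mu,\psi$.
\end{lem}

We prove this in Subsection 3.3. We shall also use the following consequence of the $TT^*$ argument and Schur's test in time. If $\|1_{F_t}K_N(t-t')1_{F_{t'}}\|\lesssim\eta(\tau_N/|t-t'|)^\sigma$ for $t,t'\in I$, then
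\begin{equation}\label{TT}
\|1_I1_FU_N\|_{L^2\to L^2}^2\lesssim\int_0^{|I|}\min\{1,\eta(\tau_N/t)^\sigma\}\,dt .
\end{equation}
If $|F_t|\le\Lambda$ for all $t$, the hypothesis holds with $\eta=1$, because $|K_N(t,x)|\lesssim\Lambda^{-1}(\tau_N/|t|)^\sigma$.

\begin{proof}[Proof of Proposition \ref{sharp}(b), (c), (d)]
Case (d) follows by complex interpolation between points on either side of $A$ and close to it. In case (b) we may take $\beta$ close to $b_0$. So in both (b) and (c), Lemma \ref{block} provides $\mathbf B(a,b,\kappa)$ with
\begin{equation}\label{exps}
a\le b<\beta,\qquad p\le\beta,\qquad \kappa\beta\le pb .
\end{equation}
We may assume that $V\ge0$ is bounded with bounded support, and that $N$ ranges over a finite set.

\medskip\noindent\textbf{Step 1: Decomposition.} For $l\in\Z$ let $\Lambda_l=2^{\sigma l}$. The corresponding time scale is $\tau_{N,l}=2^lN^{d/\sigma-\mu}$. Let $V^*(t,\cdot)$ be the decreasing rearrangement of $V(t,\cdot)$, and put
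\[
E^l=\{(t,x);\,V^*(t,\Lambda_l)<V(t,x)\le V^*(t,\Lambda_{l-1})\},\qquad v_l(t)=\Lambda_l^{1/a}V^*(t,\Lambda_{l-1}).
\]
The sets $E^l$ are disjoint, and
\[
|E^l_t|\le\Lambda_l,\qquad V\le\sum_lv_l\Lambda_l^{-1/a}1_{E^l}\ \text{ a.e.},\qquad\sum_lv_l(t)^a\lesssim\|V(t)\|_{L^a}^a .
\]
Apply Lemma \ref{select} to $E^l$ for each $k\geq1$, obtaining sets $G_N^{(k)}$. For $k\ge0$ let
\[
F_{N,l,k}=G_N^{(k+1)}\setminus\bigcup_{1\le m\le k}G_N^{(m)},\qquad\pi_{N,l,k}(t)=\Lambda_l^{-1}|(F_{N,l,k})_t|\le1 .
\]
Then, with $\mm_N$ defined using $\Lambda_l$,
\begin{equation}\label{pieces}
\mm_N(F_{N,l,k})\lesssim2^{-k},\qquad\sum_N\pi_{N,l,k}(t)\lesssim k+1 .
\end{equation}
The part of $E^l$ lying in no $F_{N,l,k}$ has $\mm_N=0$, and so contributes nothing to $\Phi_N$. Hence $\Phi_N(V)\le\Phi_N(W_N^2)$, where
\[
W_N=\sum_{l,k}W_{N,l,k},\qquad W_{N,l,k}=\big(v_l\Lambda_l^{-1/a}\big)^{1/2}1_{F_{N,l,k}}.
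\]

Call $(I,J)$ a \emph{Whitney pair} if $I,J$ are non-adjacent dyadic intervals of equal length $T$ with adjacent parents. Then $J=I+hT$ with $h\in\{\pm2,\pm3\}$, and the squares $I\times J$ partition $\R^2$ up to a null set. Thus $W_NU_NU_N^*W_N$ is the sum of the \emph{blocks}
\[
S=S_N^{I,J}(W_{N,l,k},W_{N,l',k'}).
\]
To such a block we attach the integers $i=\lfloor\log_2(\tau_{N,l}/T)\rfloor$ and $i'=\lfloor\log_2(\tau_{N,l'}/T)\rfloor$.

\medskip\noindent\textbf{Step 2: One block.} Write $F=F_{N,l,k}$, $\pi=\pi_{N,l,k}$ and $\tau=\tau_{N,l}$, and use primes for the second factor. By \eqref{TT},
\[
\|1_I1_FU_N\|^2\lesssim T^{1-\delta_1}\tau^{\delta_1}\qquad\text{for every }0<\delta_1<\min\{1,\sigma\}.
\]
Taking $\delta_1$ on either side of $\delta$ gives the bound $2^{-c|i|}T^{1-\delta}\tau^\delta$. By \eqref{pieces} we also have the bound $2^{-k}\max\{T,\tau\}\lesssim2^{|i|-k}T^{1-\delta}\tau^\delta$. A geometric mean of these two bounds and \eqref{tau} give
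\begin{equation}\label{opgain}
N^{-2s}\Lambda_l^{-1/a}\|1_I1_FU_N\|^2\lesssim2^{-c(|i|+k)}T^{1/p}.
\end{equation}

For functions $g,g'$ of $t$ alone, consider the bilinear map
\[
(g,g')\longmapsto T^{-1/p}N^{-2s}S_N^{I,J}\big(g\Lambda_l^{-1/(2a)}1_F,\ g'\Lambda_{l'}^{-1/(2a)}1_{F'}\big).
\]
By \eqref{opgain} it maps $L^\infty\times L^\infty$ to $\Sc^\infty$ with norm $O(2^{-c(|i|+|i'|+k+k')})$. By $\mathbf B(a,b,\kappa)$ it maps
\[
L^{2\kappa}(I,T^{-1}\pi^{\kappa/a}dt)\times L^{2\kappa}(J,T^{-1}\pi'^{\kappa/a}dt)
\]
to $\Sc^b$ with norm $O(1)$. Put $\theta=b/\beta<1$. Interpolation gives a bound into $\Sc^\beta$ with $2\kappa$ replaced by $2\kappa/\theta$, for the same measures. Since $\kappa/\theta\le p$ by \eqref{exps}, H\"older's inequality yields
\begin{equation}\label{oneblock}
N^{-2s}\|S\|_{\Sc^\beta}\lesssim2^{-c(|i|+|i'|+k+k')}\big\|v_l\pi^{\theta/a}\big\|_{L^p(I)}^{1/2}\big\|v_{l'}\pi'^{\theta/a}\big\|_{L^p(J)}^{1/2}.
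\end{equation}

\medskip\noindent\textbf{Step 3: Orthogonality.} Fix $(i,i',k,k',h)$. For a given $N$, each of $T,l,l'$ now determines the other two. The sets $(I\times\R^d)\cap E^l$ belonging to different blocks are therefore disjoint: either $l$ is different, or $T$ is the same and the intervals are disjoint. The same is true of the sets $(J\times\R^d)\cap E^{l'}$. So these blocks form a direct sum, and the $\beta$-th powers of their $\Sc^\beta$ norms add.

We sum the $\beta$-th power of \eqref{oneblock} over these blocks and over $N$, using the Cauchy--Schwarz inequality. Since $\beta\ge p$, the first factor is controlled by
\[
\sum_{N,l}\sum_I\big\|v_l\pi_{N,l,k}^{\theta/a}\big\|_{L^p(I)}^\beta\le\Big\|\Big(\sum_lv_l^\beta\sum_N\pi_{N,l,k}^{b/a}\Big)^{1/\beta}\Big\|_{L^p(\R)}^\beta\lesssim(k+1)\|V\|_{L^p_tL^a_x}^\beta .
\]
In the last step we used $\beta>b\ge a$ and \eqref{pieces}. The second factor is treated in the same way. By the triangle inequality, the left side of \eqref{sum} is at most a multiple of
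\[
\sum_{i,i'\in\Z}\ \sum_{k,k'\ge0}2^{-c(|i|+|i'|+k+k')}\big((k+1)(k'+1)\big)^{1/(2\beta)}\|V\|_{L^p_tL^a_x}\lesssim\|V\|_{L^p_tL^a_x}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{select}.}
By scaling we take $\Lambda=1$. The frequencies then lie in a dilate of $2^\Z$, which is harmless. Put
\[
\varepsilon=2^{-k},\qquad\eta=\varepsilon^d,\qquad\Gamma=\varepsilon^{-5d}.
\]
Since $\sigma/d\le1/2$, the bound \eqref{TT} shows that
\begin{equation}\label{crit}
\|1_{F_t}K_N(t-t')1_{F_{t'}}\|\lesssim\eta\Big(\frac{\tau_N}{|t-t'|}\Big)^\sigma\ \text{ for }|t-t'|\le\tau_N\quad\Longrightarrow\quad\mm_N(F)\lesssim\varepsilon .
\end{equation}

\medskip\noindent\textbf{Case 1: $\mu=1$.} Here the frequency is selected by the thickness of $E_t$. Let $L(t,x)$ be the side of the largest dyadic cube $Q\ni x$ with $|E_t\cap Q|\ge\eta|Q|$. It is defined almost everywhere on $E$. Put
\[
G_N=\{(t,x)\in E;\,1/N\le L(t,x)\le\Gamma/N\}.
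\]
These sets have overlap $O(\log\Gamma)=O(k)$.

Let $F=E\cap\{L<1/N\}$. Then $F_t$ has density less than $\eta$ in every dyadic cube of side at least $1/N$. Schur's test gives $\|1_{F_t}K_N(0)1_{F_t}\|\lesssim\eta$, so $\mm_N(F)\lesssim\eta$.

Let $F=E\cap\{L>\Gamma/N\}$. Then $F_t$ is covered by disjoint cubes of side greater than $\Gamma/N$ and of total measure at most $1/\eta$. A sphere meets a cube of side $R$ in area $O(R^{d-1})$. So by \eqref{kerw} the mean of $|K_N(t,x-\cdot)|^2$ over each of these cubes is $O(\Gamma^{-1}(\tau_N/|t|)^{2\sigma})$. Therefore
\[
\|1_{F_t}K_N(t-t')1_{F_{t'}}\|_{\Sc^2}\lesssim\eta^{-1}\Gamma^{-1/2}(\tau_N/|t-t'|)^\sigma .
\]
As $\eta^{-1}\Gamma^{-1/2}\le\eta$, \eqref{crit} applies.

\medskip\noindent\textbf{Case 2: $\mu\ne1$.} Now $\tau_N=N^{2-\mu}$, and the frequency is selected by the speed of $E$. We need a two-body local smoothing estimate, of the kind found in \cite{PV}. There is a constant $C_0$ such that, if $N/M\notin[1/C_0,C_0]$ and $R>0$, then
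\begin{equation}\label{twobody}
\int_\R\iint_{|x-y|\le R}|U_Nf(t,x)|^2|U_Mg(t,y)|^2dx\,dy\,dt\lesssim RM^{1-\mu}\|f\|_{L^2}^2\|g\|_{L^2}^2 .
\end{equation}
To see this, let $\phi(\xi)=|\xi|^\mu$. For large $C_0$ the values of $|\nabla\phi|$ on the two annuli differ by a factor of at least $2$. Splitting $\widehat f,\widehat g$ into $O(1)$ pieces and relabelling coordinates, we may assume that they are supported in cubes on whose product $|\partial_1\phi(\xi)-\partial_1\phi(\xi')|\gtrsim M^{\mu-1}$. On this product the map
\[
(\xi,\xi')\mapsto\big(\xi+\xi',\xi_2,\dots,\xi_d,\phi(\xi)+\phi(\xi')\big)
\]
is injective, with Jacobian $\gtrsim M^{\mu-1}$. Write $x=y+z$, apply Plancherel's theorem in $(y,z_2,\dots,z_d,t)$, and integrate over $|z_1|\le R$. This proves \eqref{twobody}.

\smallskip\noindent\emph{Low frequencies.} If $N<\varepsilon$, then $\mm_N(E)\lesssim N^d\le\varepsilon$ by Bernstein's inequality, and we take $G_N=\emptyset$. For the $O(k)$ frequencies in $[\varepsilon,1]$ we take $G_N=E$. From now on all frequencies exceed $1$.

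\smallskip\noindent\emph{The scale of concentration.} Let $L(t,x)$ be the side of the smallest dyadic cube $Q\ni x$ with $|E_t\cap Q|\ge\eta$, and let $L=\infty$ if there is none. Split $E$ into
\[
E_N^+=E\cap\{L>N\},\qquad E_N^0=E\cap\{N/\Gamma<L\le N\},\qquad E_N^-=E\cap\{L\le N/\Gamma\}.
\]
The sets $E_N^0$ have overlap $O(k)$. A time slice of $E_N^+$ has measure less than $\eta$ in every dyadic cube of side at most $N$. For $|t|\le\tau_N$ and $N>1$, \eqref{ker} gives
\[
|K_N(t,x)|\lesssim(\tau_N/|t|)^{d/2}\langle x/N\rangle^{-d-1}.
\]
So $\mm_N(E_N^+)\lesssim\varepsilon$, by Schur's test and \eqref{crit}.

Let $\mathcal Q_N$ be the grid of dyadic cubes whose side is the largest power of two not exceeding $N/\Gamma$. A cube of $\mathcal Q_N$ which meets $(E_N^-)_t$ contains measure at least $\eta$ of $E_t$. So there are at most $1/\eta$ such cubes for each $t$.

\smallskip\noindent\emph{A greedy algorithm.} We go through the frequencies $M$ in order of non-decreasing $\tau_M$, and remove disjoint subsets from $E$. At stage $M$ we treat each of the finitely many intervals $I=[n\tau_M,(n+1)\tau_M)$ which meet the time support of $E$.

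Let $H$ be the part of $E_M^-\cap(I\times\R^d)$ not yet removed. Suppose that there is $w=U_Mg$ with $\|g\|_{L^2}=1$ and $\int_H|w|^2>\varepsilon\tau_M$. Then we remove
\[
Z=\Big\{(t,x)\in H;\ \int_{Q(x)}|w(t,y)|^2dy\ge\varepsilon\eta/2\Big\},
\]
where $Q(x)$ is the cube of $\mathcal Q_M$ containing $x$, and we repeat.

Since $H_t$ meets at most $1/\eta$ cubes, $\int_{H\setminus Z}|w|^2\le\varepsilon\tau_M/2$. The Strichartz estimate \cite{KT} gives $\|w\|_{L^{2+4/d}_{t,x}}^2\lesssim\tau_M^{d/(d+2)}$. Hence
\begin{equation}\label{big}
\varepsilon\tau_M/2\le\int_Z|w|^2\lesssim|Z|^{2/(d+2)}\tau_M^{d/(d+2)},\qquad\text{so}\qquad|Z|\gtrsim\varepsilon^{(d+2)/2}\tau_M .
\end{equation}
In particular the process stops. The part $H_M$ of $E_M^-$ which remains at the end of stage $M$ satisfies $\mm_M(H_M)\le2\varepsilon$.

Let $G_N$ be the union of $E_N^0$ and of all sets removed at stages $M$ with $N/M\in[1/C_0,C_0]$. The removed sets are disjoint, so the $G_N$ have overlap $O(k)$. The set $E\setminus G_N$ is covered by $E_N^+$, by $H_N$, and by the sets $Z$ removed at earlier stages $M$ with $N/M\notin[1/C_0,C_0]$.

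Take such a $Z$, with its function $w$, and let $u=U_Nf$ with $\|f\|_{L^2}=1$. The definition of $Z$, \eqref{twobody} and \eqref{big} give
\[
\int_Z|u|^2\le\frac2{\varepsilon\eta}\int_\R\iint_{|x-y|\le\sqrt dM/\Gamma}|u(t,x)|^2|w(t,y)|^2\,dx\,dy\,dt\lesssim\frac{\tau_M}{\varepsilon\eta\Gamma}\lesssim\varepsilon|Z| .
\]
Let $I$ be an interval of length $\tau_N$. Since $\tau_M\le\tau_N$, those sets $Z$ which meet $I\times\R^d$ are disjoint subsets of $E\cap(3I\times\R^d)$. Their total measure is thus at most $3\tau_N$. So the union of all these sets $Z$ has $\mm_N\lesssim\varepsilon$, and the proof is complete.\qed

\section{The wave propagator in two dimensions.}
In this section $d=2$ and $\mu=1$, so that $\delta=1/(2a)$ and $b_0=4a/3$. The point $A$ corresponds to $a=5/4$ and $p=5/3$. We complete the proof of Lemma \ref{block} by means of the following estimates.

\begin{lem}\label{two}
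$\mathbf B(1,5/3,5/3)$ holds, and $\mathbf B(a,4a/3,4a/3)$ holds for $5/4<a<3/2$.
\end{lem}

On $(A,D)$ we have $1<a<5/4$ and $p>5/3$. Interpolate between the first estimate and the second at a point $a_0$ slightly above $5/4$. This gives $\mathbf B(a,b,b)$ with $b$ as close to $5/3$ as we wish, as required.

On $(A,B)$, the range $a\ge3/2$ is covered by \eqref{waveblock}. For $5/4<a<3/2$, interpolate between $\mathbf B(a_0,4a_0/3,4a_0/3)$ and $\mathbf B(3/2,2,1)$. This gives $\mathbf B(a,4a/3,\kappa)$. The quantity $1/\kappa-1/p$ is affine along this segment. It equals $1/3$ at $3/2$, and its value at $a_0$ tends to $0$ as $a_0\downarrow5/4$. So $\kappa<p$ if $a_0$ is close to $5/4$. It remains to prove Lemma \ref{two}.

\subsection{Wave packets.}
Take $N=1$. Interpolating between $\Sc^1$ and $\Sc^\infty$ gives $\|S_1^{I,J}(W,W')\|_{\Sc^a}\lesssim T[W]_I[W']_J$, which suffices if $T\le1$. So let $T\ge1$, and translate in time so that $I,J\subset[T,5T]$.

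We index light rays by $\ell=(\omega,y)\in\mathbb S^1\times\R^2$, with measure $d\ell=d\omega\,dy$. With $z=x-y+t\omega$, put
\[
\Delta_\ell(t,x)=1+|z\cdot\omega|+T^{-1/2}|z\cdot\omega^\perp|,\qquad w_\ell=\Delta_\ell^{-20}.
\]
Fix a real, non-zero $\zeta\in C_c^\infty((-1,1))$, and let $k_\omega(t,\cdot)$ be the kernel of the Fourier multiplier $e^{it|\xi|}\psi(|\xi|)\zeta(T^{1/2}\angle(\xi,\omega))$. Let $\phi_\ell(t,x)=T^{1/4}k_\omega(t,x-y)$. Plancherel's theorem and integration by parts give, for times in $[T,5T]$ and a constant $C_\zeta>0$,
\[
K_1(t-t',x-x')=C_\zeta\int\phi_\ell(t,x)\overline{\phi_\ell(t',x')}\,d\ell,\qquad|\phi_\ell|\lesssim T^{-1/4}w_\ell .
\]
For $|t|\sim T$ and any $z_0\in\R^2$ we have
\begin{equation}\label{circle}
\int_{\mathbb S^1}\big(1+T^{-1/2}|z_0+t\omega|\big)^{-2}d\omega\lesssim T^{-1/2}.
\end{equation}
Also $\int w_\ell(t,x)w_\ell(t',x')\,dy\lesssim T^{1/2}(1+T^{-1/2}|x-x'+(t-t')\omega|)^{-2}$. Therefore
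\begin{equation}\label{overlap}
\int w_\ell(t,x)w_\ell(t',x')\,d\ell\lesssim1\qquad(t\in I,\ t'\in J).
\end{equation}

Let $V=1_I|W|^2$, and put
\[
\Theta(\ell)=T^{-1/2}\int Vw_\ell\,dx\,dt,\qquad e_\ell=\Theta(\ell)^{-1/2}1_IW\phi_\ell .
\]
Define $\Theta'$ and $e'_\ell$ likewise from $\overline{W'}$ and $J$. Then $\int|e_\ell|^2w_\ell^{-1}dx\,dt\lesssim1$, and the same holds for $e_\ell'$. Consider the map
\[
g\longmapsto\int g(\ell)\langle\cdot,e'_\ell\rangle e_\ell\,d\ell .
\]
It is bounded from $L^1$ to $\Sc^1$, since $\|e_\ell\|_{L^2},\|e'_\ell\|_{L^2}\lesssim1$. It is bounded from $L^2$ to $\Sc^2$, by \eqref{overlap} and the Cauchy--Schwarz inequality with weight $w_\ell(t,x)w_\ell(t',x')$. Taking $g=(\Theta\Theta')^{1/2}$ and interpolating, we get
\[
\|S_1^{I,J}(W,W')\|_{\Sc^b}\lesssim\|\Theta\|_{L^b}^{1/2}\|\Theta'\|_{L^b}^{1/2}\qquad(1\le b\le2).
\]
So Lemma \ref{two} reduces to proving, for the pairs $(a,b)$ which appear in it, that
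\begin{equation}\label{theta}
\|\Theta\|_{L^b}\lesssim T^{1-1/(2a)-1/b}\|V\|_{L^b_tL^a_x}.
\end{equation}

\subsection{The case $(a,b)=(1,5/3)$.}
For $t\in[T,5T]$ we have $||x-y|-t|\lesssim\Delta_\ell(t,x)^2$. If $\Delta_\ell\ge T^{1/2}/10$, this follows from $||x-y|-t|\le|z|$. Otherwise $(y-x)\cdot\omega\sim T$, and so $0\le|x-y|-(y-x)\cdot\omega\lesssim|z\cdot\omega^\perp|^2/T$. Put
\[
\Psi(y)=T^{-1}\int V(t,x)\langle|x-y|-t\rangle^{-9}dx\,dt .
\]
Then $\sup_\omega\Theta(\omega,y)\lesssim T^{1/2}\Psi(y)$. By \eqref{circle} we also have $\int\Theta(\omega,y)\,d\omega\lesssim\Psi(y)$. Hence
\[
\|\Theta\|_{L^{5/3}}\lesssim T^{1/5}\|\Psi\|_{L^{5/3}} .
\]

Let $M_\epsilon g(u)$ be the supremum of the averages of $|g|$ over all planar annuli of radius $u$ and width $\epsilon$. Kolasa--Wolff \cite{KW} proved that
\[
\|M_\epsilon g\|_{L^{p_2}([1/2,1])}\lesssim\epsilon^{-\frac12(\frac3{p_1}-1)}\|g\|_{L^{p_1}(\R^2)},\qquad p_1<8/3,\quad p_2\le2p_1' .
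\]
Take $p_1=p_2=5/2$ and $\epsilon\sim1/T$, and rescale. The function $\mathcal Mg(t)=\sup_xT^{-1}\int_{||x-y|-t|<1}|g(y)|dy$ then satisfies
\[
\|\mathcal Mg\|_{L^{5/2}([T,5T])}\lesssim T^{-3/10}\|g\|_{L^{5/2}} .
\]
The weight $\langle|x-y|-t\rangle^{-9}$ is dominated by an integrable superposition of translates of the annulus $||x-y|-t|<1$. So $\int\Psi|g|\lesssim\int_I\|V(t)\|_{L^1}\mathcal Mg(t)\,dt$. By duality we obtain $\|\Theta\|_{L^{5/3}}\lesssim T^{-1/10}\|V\|_{L^{5/3}_tL^1_x}$, which is \eqref{theta}.

\subsection{The case $b=4a/3\in(5/3,2)$.}
Let $\X V(\omega,y)=\int V(t,y-t\omega)\,dt$ be the light ray transform. (For related mixed norm estimates see \cite{Wolff}.) The function $\Theta(\omega,\cdot)$ is the convolution of $\X V(\omega,\cdot)$ with a kernel of $L^1$ norm $O(1)$. So, after rescaling, \eqref{theta} follows from
\begin{equation}\label{xray}
\|\X V\|_{L^b}\lesssim\|V\|_{L^b_tL^a_x}\qquad\text{for }V\ge0\text{ supported in }[0,1]\times\R^2 .
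\end{equation}
We use Christ's method of refinements \cite{Christ}.

Let $E_1,E_2\subset\R^3$ be sets of finite measure, lying over two time intervals of length $1$ whose distance is at least $1$. Let $\mathcal L$ be the set of rays on which $\X1_{E_1}\ge\theta_1$ and $\X1_{E_2}\ge\theta_2$, and let $n=|\mathcal L|$. We claim that
\begin{equation}\label{refine}
n^3\theta_1\theta_2^4\lesssim|E_1||E_2|^3 .
\end{equation}
Note that $\X^*1_{\mathcal L}(t,x)$ is the measure of the set of directions of rays of $\mathcal L$ through $(t,x)$. Put
\[
m_1=\frac{n\theta_1}{2|E_1|},\qquad m_2=\frac{n\theta_2}{4|E_2|},\qquad E_2'=E_2\cap\{\X^*1_{\mathcal L}\ge m_2\}.
\]
Then $\int_{\mathcal L}\X1_{E_2\setminus E_2'}\le n\theta_2/4$. So $\mathcal L'=\mathcal L\cap\{\X1_{E_2'}\ge\theta_2/2\}$ has measure at least $n/2$. Hence there is a point $(t_0,x_0)\in E_1$ with $\X^*1_{\mathcal L'}(t_0,x_0)\ge m_1$.

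Consider the triples $(\omega_1,t,\omega_2)$ chosen as follows:
\begin{itemize}
\item the ray through $(t_0,x_0)$ with direction $\omega_1$ is in $\mathcal L'$;
\item its point at time $t$ is in $E_2'$;
\item the ray through that point with direction $\omega_2$ is in $\mathcal L$.
\end{itemize}
The last ray is $(\omega_2,y)$ with $y=x_0+t_0\omega_2+(t-t_0)(\omega_2-\omega_1)$. The map $(\omega_1,t,\omega_2)\mapsto(\omega_2,y)$ is injective where $\omega_1\ne\omega_2$, because the line through $\omega_2$ parallel to $\omega_2-\omega_1$ determines $\omega_1$. Its Jacobian is $|t-t_0||\omega_1-\omega_2|^2/2$, and $|t-t_0|\ge1$. Integrating in $\omega_2$, $t$ and $\omega_1$, in this order, gives $n\gtrsim m_2^3\theta_2m_1$. This is \eqref{refine}.

A geometric mean of \eqref{refine} and its symmetric counterpart gives, for $|e|\le1/2$,
\[
n\lesssim\theta_1^{-5/6+e}\theta_2^{-5/6-e}|E_1|^{2/3-2e/3}|E_2|^{2/3+2e/3}.
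\]
We have $\X1_{E_i}\le1$. Summing over dyadic $\theta_1,\theta_2\le1$, for any $|e|<b/2-5/6$, we find
\begin{equation}\label{sets}
\int(\X1_{E_1}\X1_{E_2})^{b/2}\,d\ell\lesssim|E_1|^{2/3-2e/3}|E_2|^{2/3+2e/3}.
\end{equation}

Now let $V_1,V_2\ge0$ be supported over the same two intervals. Using decreasing rearrangements, write $V_i\le\sum_kc_{i,k}2^{-k/a}1_{E_{i,k}}$ with $|E_{i,k}|\le2^k$ and $\|(c_{i,k})_k\|_{\ell^a}\lesssim\|V_i\|_{L^a_{t,x}}$. We have $b/2\le1$, $b/(2a)=2/3$ and $a\le b$. So \eqref{sets}, used with both signs of $e$, gives
\[
\int(\X V_1\X V_2)^{b/2}\,d\ell\lesssim\sum_{k,l}2^{-c|k-l|}(c_{1,k}c_{2,l})^{b/2}\lesssim\big(\|V_1\|_{L^a_{t,x}}\|V_2\|_{L^a_{t,x}}\big)^{b/2}.
\]
For intervals of length $h$, scaling produces an extra factor $h^{b-2}$.

Finally, expand $(\X V)^2$ over Whitney pairs $(I_1,I_2)$. Only dyadic lengths $h\lesssim1$ occur. By H\"older's inequality, $\|1_{I_i}V\|_{L^a_{t,x}}^b\le h^{1/3}\int_{I_i}\|V(t)\|_{L^a}^bdt$. Therefore
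\[
\|\X V\|_{L^b}^b\le\sum_{(I_1,I_2)}\int\big(\X(1_{I_1}V)\X(1_{I_2}V)\big)^{b/2}d\ell\lesssim\sum_{h\lesssim1}h^{b-5/3}\|V\|_{L^b_tL^a_x}^b .
\]
The sum converges because $b>5/3$. This proves \eqref{xray}, and with it Lemma \ref{two}.\qed

\section{Counterexamples.}
\subsection{The restrictions on $\alpha$.}
Many of the failures below are known, especially for $\mu=2$ \cite{FLLS,FS2,BHLNS,BLN,Gong2}. One family of potentials gives all of them. Let $V=1_{[0,T]\times\{|x|\le R\}}$, choose $\psi$ as in the proof of sufficiency, and put
\[
Q_N=\|N^{-2s}\Phi_N(V)\|_{\Sc^\beta}\big/\|V\|_{L^p_tL^a_x}.
\]
By duality and compression to annuli as in \eqref{pinch}, $\mathcal O_\mu(q,r,\alpha)$ implies that $\|(Q_N)\|_{\ell^\beta}\lesssim1$ uniformly in $T$ and $R$.

We have $\Tr\Phi_N(V)\sim N^dTR^d$. Put
\[
\vartheta=\min\{T,RN^{1-\mu}\}\ \text{ if }NR\ge1,\qquad\vartheta=N^{d-\mu}R^d\ \text{ if }NR<1\le TN^\mu .
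\]
Then $\|\Phi_N(V)\|_{\Sc^\infty}\lesssim\vartheta$. In the first case this follows from the $L^2$ bound and local smoothing, which is the one-function version of \eqref{twobody} and holds for all $\mu>0$. In the second case it follows from $\sup_x\int|U_Nf|^2dt\lesssim N^{d-\mu}\|f\|_{L^2}^2$, which is Plancherel's theorem in $t$. Next,
\[
\Tr\Phi_N(V)^2=\iint V(t,x)V(t',y)|K_N(t-t',x-y)|^2\gtrsim\vartheta\Tr\Phi_N(V).
\]
In the first case this holds because $\int_{|x|\le R/2}|K_N(t,x)|^2dx\gtrsim N^d$ for $|t|\le c\vartheta$. In the second it holds because $|K_N|\gtrsim N^d$ for $|t|\le cN^{-\mu}$, $|x|\le c/N$. So eigenvalues of size comparable to $\vartheta$ carry a fixed proportion of the trace, and
\[
\|\Phi_N(V)\|_{\Sc^\beta}\gtrsim\vartheta^{1-1/\beta}(N^dTR^d)^{1/\beta}.
\]
In particular,
\begin{equation}\label{lower}
Q_N\gtrsim(NR)^{d/\beta-d/b_0}\big(TN^{\mu-1}/R\big)^{1/\beta-1/p}\qquad\text{if }NR\ge1,\ TN^{\mu-1}\ge R .
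\end{equation}
This forces $\beta\ge\max\{b_0,p\}$, that is, $\alpha\le\alpha^*$.

Now let $P\in\mathcal E$ and $\alpha=\alpha^*$, so that $\beta<\infty$. It suffices to find arbitrarily many $N$ with $Q_N\gtrsim1$.
\begin{itemize}
\item On $(O,A]$ with $\mu\neq1$ we have $\beta=b_0=p$. Take $T=R\to\infty$ in \eqref{lower}. We can use all $N\ge1$ if $\mu>1$, and all $N\in[1/R,1]$ if $\mu<1$.
\item On $OAB\setminus\{O,B\}$ with $\mu=1$ we have $\beta=b_0$. Take $T=R=1$ and all $N\ge1$ in \eqref{lower}.
\item On $(O,B)$ we have $p=1$ and $\beta=a$. Take $R=1$ and $T\to0$. Every $N\geq1$ with $TN^{\mu-1}\le1$ has $\vartheta=T$ and $Q_N\gtrsim1$.
\item On $(O,C)$ we have $a=1$ and $\beta=p$. Take $T=1$ and $R\to0$. Every $N\in[1,1/R)$ has $\vartheta=N^{d-\mu}R^d$ and $Q_N\gtrsim1$.
\end{itemize}

\subsection{The corners $O$ and $C$.}
Here \eqref{single} itself fails. At $O$ this is the failure of the embedding $\dot H^{d/2}\subset L^\infty$. For $(d,\mu)=(2,1)$ the point $C$ is $(q,r)=(4,\infty)$, and the failure is due to Fang--Wang \cite{FW}. In the remaining cases $C$ is $(q,r)=(2,\infty)$. We follow the random path argument of \cite{MS,GLNY}, using fractional Brownian motion to include $\mu>2$.

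If \eqref{single} held, then by duality every measurable path $x(t)$ would satisfy
\[
\int_{\R^d}\Big|\int_0^1e^{i(t|\xi|^\mu+x(t)\cdot\xi)}dt\Big|^2|\xi|^{\mu-d}d\xi\lesssim1 .
\]
Let $\nu=\min\{1,2/\mu\}$, and take a random path with
\[
\mathbb E\,e^{i\xi\cdot(x(t)-x(t'))}=\exp\big(-(|t-t'||\xi|^\mu)^\nu\big).
\]
For $\mu\le2$ this is an isotropic stable process. For $\mu>2$ it is a fractional Brownian motion of Hurst index $1/\mu$. With $g(u)=e^{-|u|^\nu}\cos u$, the expectation of the left side is a positive multiple of
\[
\int_0^\infty\int_{-1}^1(1-|t|)\,g(tu)\,dt\,du .
\]
As $u\to\infty$, the inner integral is $u^{-1}(\int_\R g+o(1))$. We have $\int_\R g>0$, since $e^{-u^\nu}$ is decreasing and strictly convex on $(0,\infty)$. So the expectation is infinite, which is a contradiction. This completes the proof of Theorem \ref{main}.\qed

\end{document}
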